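\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Ga}{\mathbb{G}_{\rm a}}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Zcl}{Zcl}
\DeclareMathOperator{\nvqdim}{nvqdim}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\runin}[1]{\medbreak\noindent{\bf #1}\ }

\begin{document}

\title{Ax-Schanuel for a disjoint pair via the constant rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a smooth projective variety $X$ over $\C$ and put $g=\dim{\rm Pic}^0(X)$.
Sending a flat line bundle on $X$ to its monodromy gives, on identity
components, an isomorphism of complex Lie groups
$$
{\rm Pic}^0(X)^\natural\rightarrow(\C^\times)^{2g},
$$
where $\natural$ stands for the universal vectorial extension.
Simpson \cite[Theorem 3.1(c)]{Sim} showed that an irreducible subvariety
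with algebraic image is a coset; Oswal \cite{Osw} gave an o-minimal proof.
Pila and Tsimerman \cite{PT} recently derived this from an Ax-Schanuel
theorem. Here we give a short, self-contained proof of their theorem.

Throughout, algebraic groups are complex and commutative, and are connected
unless we say otherwise. Subvarieties are closed and defined over $\C$.
A {\it coset\/} is a translate of a connected algebraic subgroup by a complex
point, and $\Zcl$ denotes Zariski closure. We recall two notions from \cite{PT}.

\runin{1.1. Definition.}
Algebraic groups $R,S$ form a {\it disjoint pair\/} if the only connected
algebraic subgroups of $R\times S$ are products of a subgroup of $R$ with a
subgroup of $S$.

\runin{1.2. Definition.}
For an algebraic group $G$, let $G_{\rm NVQ}$ be the common kernel of the
algebraic homomorphisms $G\rightarrow\Ga$, and put
$\nvqdim G=\dim G_{\rm NVQ}$. For a coset, $\nvqdim$ refers to the
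underlying subgroup.

\medbreak

The two groups in the correspondence above form a disjoint pair. The theorem
of Pila and Tsimerman applies to any biholomorphic group isomorphism
$\theta:R\rightarrow S$ of such a pair, and is stated below as Theorem 4.1.
Our proof gives the bound with $\dim$ in place of $\nvqdim$. So its
Ax-Lindemann consequence \cite[Theorem 1.3]{PT} can be stated with no
hypothesis on vectorial quotients.

\runin{1.3. Theorem.}
{\it Let $\theta:R\rightarrow S$ be a biholomorphic isomorphism of a disjoint
pair. Then $\Zcl(\theta(V))$ is a coset for every irreducible subvariety
$V\subset R$.}

\runin{1.4. Corollary.}
{\it If moreover $\theta(V)$ is a subvariety, then $V$ and $\theta(V)$ are
both cosets.}

\runin{Proof of Corollary 1.4.}
Apply Theorem 1.3 to $\theta$ and to $\theta^{-1}$. \qed

\medbreak

The proof in \cite{PT} starts from Ax's theorem on analytic subgroups
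\cite[Theorem 1]{Ax72}, by way of \cite{Ber} and \cite{PT22}. The result is
moved to a differential field by Seidenberg embedding. Logarithms of the given
point are adjoined, and then eliminated by splitting off vector groups.

A shorter route would be to apply Ax's method \cite{Ax71, Ax72} directly to the
graph of $\theta$, in the streamlined form due to Kirby \cite{Kir} (see also
Pillay's account \cite{Pil}). One constructs a Lie derivative on K\"ahler
differentials, shows that it kills certain invariant forms, and deduces from a
minimal relation that linear dependence among these forms descends to the
constants. Kowalski \cite[Appendix A]{Kow} replaces the Lie derivatives by an
appeal to a theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo on
principal connections \cite[Theorem 3.6]{BCFN}.

We replace these steps by one observation: {\it if a map $f$ has constant rank
then, locally, the image of $df_p$ depends only on $f(p)$}, because it is the
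tangent space there to the image of $f$. No calculus of differential forms,
embedding theorem or structure theory of algebraic groups is needed.

This shortcut is the contribution of the note. The general statements it
yields, Theorems 3.1 and 4.2, are forms of Ax's theorem. The map $f$ we use
also goes back to \cite{Ax72}, and a description of its local image for general
connections, by Gogolok and Kowalski, is announced in \cite[Theorem 4.1]{Kow}.
Lemma 2.1 is the classical construction of the group generated by a variety
(cf.\ \cite[I.2.2]{Bor}). That construction plays the same role in \cite{Kir},
following a suggestion of Kowalski.

\medskip
\noindent
{\bf AI disclosure.} This note was written by an AI system.

\section{Tangent spaces in a commutative algebraic group}

Let $G$ be an algebraic group with Lie algebra $LG$. Translation gives an
algebraic trivialization $TG=G\times LG$, by which we regard all tangent
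vectors as elements of $LG$. In these terms the differential of addition is
addition, and the differential of any local branch $\log$ of $\exp_G^{-1}$ is
the identity. A coset $J$ has the same tangent space $LJ$ at all its points.

Let $Z\subset G$ be an irreducible subvariety.

\runin{2.1. Lemma.}
{\it There is a smallest coset $J$ containing $Z$. If $P$ is a Zariski dense
set of smooth points of $Z$, then $LJ=\sum_{p\in P}T_pZ$.}

\runin{Proof.}
Translate so that $0\in Z$. The Zariski closures of $Z$, $Z+Z$, $Z+Z+Z,\ldots$
are irreducible and increasing, so from some $n$-th term on they equal a fixed
$J$, and $J+J\subset J$. For $h\in J$ we have $h+J=J$ by dimension, so
$-h\in J$. Thus $J$ is a subgroup. Any coset containing $Z$ is a subgroup, and
so contains $J$.

The sum map $Z^n\rightarrow J$ is dominant. By generic smoothness it is a
submersion on a non-empty Zariski open set, and hence at some
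$(p_1,\ldots,p_n)\in P^n$. Then $LJ=T_{p_1}Z+\cdots+T_{p_n}Z$. \qed

\medbreak

Now let $\phi:LG\rightarrow Q$ be a linear map to a finite dimensional complex
vector space. Let $e$ be the maximum of $\dim\phi(T_pZ)$ over the smooth points
$p$ of $Z$, and $Z^\circ$ the Zariski open set of smooth points attaining it.
The kernel of $\phi$ on $TZ^\circ$ is an algebraic vector bundle $N$ of rank
$\dim Z-e$. The images define a morphism to the Grassmannian of $e$-planes,
$$
\gamma:Z^\circ\rightarrow\Gr_e(Q),\qquad \gamma(p)=\phi(T_pZ).
$$

\runin{2.2. Lemma.}
{\it The differential of $\gamma$ vanishes on $N$.}

\runin{Proof.}
Near a given point of $Z^\circ$ put $f=\phi\circ\log|_{Z^\circ}$. Then $df_p$
is the restriction of $\phi$ to $T_pZ$, which has rank $e$ and kernel $N_p$.
By the constant rank theorem, the point has arbitrarily small open
neighbourhoods $B\subset Z^\circ$ which $f$ maps submersively onto a locally
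closed complex submanifold $M\subset Q$. Hence
\begin{equation}\label{key}
\gamma(p)=T_{f(p)}M\qquad(p\in B).
\end{equation}
So $\gamma|_B$ is $f$ followed by the holomorphic map $m\mapsto T_mM$, and the
chain rule gives the result. \qed

\section{Ax-Schanuel in a differential field}

Let $K$ be a field with commuting derivations $D_1,\ldots,D_k$ and constant
field $\C$, and let $z\in G(K)$. The {\it locus\/} of $z$ is the smallest
subvariety $Z\subset G$ with $z\in Z(K)$. It is irreducible, of dimension
$\trd(z)=\trd_\C\C(z)$.

Applying $D_i$ to affine coordinates $z_j$ of $z$ gives a vector
$$
D_iz\in T_zZ\subset LG\otimes_\C K,
$$
which is tangent to $Z$ because the equations of $Z$ have constant
coefficients. As an element of $LG\otimes K$ it is the logarithmic derivative
of $z$. The rank of the matrix $(D_iz_j)$, written $\rank(z)$, is the dimension
of the $K$-span of the $D_iz$. We extend $\phi$ by $K$-linearity.

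\runin{3.1. Theorem.}
{\it Suppose $z\in G(K)$ satisfies $\phi(D_iz)=0$ for all $i$, and let $J$ be
the smallest coset with $z\in J(K)$. Then
$$
\trd(z)\ge\rank(z)+\dim\phi(LJ).
$$}

\runin{Proof.}
Apply \S2 to the locus $Z$ of $z$, noting that $z\in Z^\circ(K)$ and that $J$
is the smallest coset containing $Z$. The vectors $D_iz$ lie in the fibre
$N_z$, so
$$
\rank(z)\le\dim Z-e=\trd(z)-e.
$$
It remains to show that $\dim\phi(LJ)=e$.

The identity $d\gamma|_N=0$ of Lemma 2.2 is algebraic, so it also holds at
$K$-points. Therefore
$$
D_i\big(\gamma(z)\big)=d\gamma(D_iz)=0\qquad(i=1,\ldots,k).
$$
So $\gamma(z)$ has constant affine coordinates: it is a complex point $E$ of
$\Gr_e(Q)$. The fibre $\gamma^{-1}(E)$ is Zariski closed in $Z^\circ$, is
defined over $\C$ and contains $z$, so it is all of $Z^\circ$. By Lemma 2.1,
$$
\phi(LJ)=\sum_{p\in Z^\circ}\phi(T_pZ)=E,
$$
which has dimension $e$. \qed

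\section{Main Theorem}

Let $\theta:R\rightarrow S$ be a biholomorphic isomorphism of algebraic groups,
with graph $\Theta\subset G=R\times S$ and differential
$\tilde\theta:LR\rightarrow LS$. From now on we take
$$
\phi:LR\oplus LS\rightarrow LS,\qquad \phi(a,b)=b-\tilde\theta(a),
$$
whose kernel is the Lie algebra of $\Theta$. As in \cite{PT}, $\Theta(K)$ means
the set of solutions $z=(x,y)\in G(K)$ of the differential equations of
$\Theta$, namely $\phi(D_iz)=0$ for all $i$. (For logarithms
$\tilde x,\tilde y$ of $x,y$, these say that $\tilde y-\tilde\theta(\tilde x)$
is constant.)

The statement refers to projections $R\rightarrow R_{\rm NVQ}$ and
$S\rightarrow S_{\rm NVQ}$ along chosen vectorial complements. We use only
that they are algebraic homomorphisms. Let $\pi$ be their product, and put
$$
\delta(R'\times S')=\max(\nvqdim R',\nvqdim S').
$$

\runin{4.1. Theorem.} (\cite[Theorem 4.1]{PT})
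{\it Assume that $R,S$ are a disjoint pair. Let $(x,y)\in\Theta(K)$, and let
$R'\times S'$ be the smallest coset containing $\pi(x,y)$. Then
$$
\trd(x,y)\ge\rank(x,y)+\delta(R'\times S').
$$}

\runin{Proof.}
By disjointness, the smallest coset containing $(x,y)$ is a product
$J=R''\times S''$. Its image under $\pi$ is a coset containing $\pi(x,y)$, and
so contains $R'\times S'$. Thus $\dim R''\ge\dim R'$ and $\dim S''\ge\dim S'$.
As $\phi$ is injective on each of $LR$ and $LS$,
\begin{equation}\label{max}
\dim\phi(LJ)\ge\max(\dim R'',\dim S'')\ge\delta(R'\times S').
\end{equation}
Now apply Theorem 3.1. \qed

\medbreak

In \cite[\S4]{PT} the authors raise the question of what should replace
$\delta$ for the complex-analytic statement to become an equality. The number
$\dim\phi(LJ)=\dim J-\dim(J\cap\Theta)$ does this, and no disjointness is
required.

\runin{4.2. Theorem.}
{\it Let $Z\subset R\times S$ be a subvariety, $U$ an irreducible analytic
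component of $Z\cap\Theta$, and $J$ the smallest coset containing $U$. Then
$$
\dim\Zcl(U)=\dim U+\dim\phi(LJ).
$$}

\runin{Proof.}
We may replace $Z$ by the irreducible variety $\Zcl(U)$. Choose
$u\in U\cap Z^\circ$ lying on no other component of $Z\cap\Theta$. Near $u$,
the group $\Theta$ is a level set of $\phi\circ\log$. So for a small
neighbourhood $B$ of $u$ as in the proof of Lemma 2.2, the set $P=U\cap B$ is a
fibre of $f$. Hence $\dim U=\dim Z-e$, and $\gamma$ is constant on $P$ by
\eqref{key}. Since $P$ is non-empty and open in the irreducible set $U$, it is
Zariski dense in $Z$. Lemma 2.1 gives $\phi(LJ)=\gamma(u)$, of dimension
$e$. \qed

\medbreak

For a disjoint pair the estimate \eqref{max} applies equally to $U$, and we
recover \cite[Theorem 4.3]{PT}.

\section{Proof of Theorem 1.3}

\noindent
{\bf Proof of Theorem 1.3.}
Put $W=\Zcl(\theta(V))$. The set $U=(V\times S)\cap\Theta$ is biholomorphic to
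$V$, so it is irreducible of dimension $\dim V$. Let $R''\times S''$ be the
smallest coset containing it. Then $U\subset V\times W$ and $W\subset S''$.
By Theorem 4.2 and \eqref{max},
$$
\dim V+\dim W\ge\dim\Zcl(U)\ge\dim V+\dim S''.
$$
Hence $W=S''$. \qed

\section{A variant}

Pila and Tsimerman note that their hypotheses can be weakened in two ways, and
our proof of Theorem 4.1 allows both. First, it uses $\theta$ only through the
linear isomorphism $\tilde\theta$. So $\Theta$ may be any analytic subgroup
whose Lie algebra is the graph of such an isomorphism.

Second, disjointness may be replaced by {\it $\Theta$-disjointness\/}
\cite[Definition 6.1]{PT}. This ensures that, for each algebraic subgroup
$H\subset G$, the Zariski closure $H'$ of the identity component of
$H\cap\Theta$ is a product. We used disjointness only to see that $J$ is a
product, so the following suffices.

\runin{6.1. Proposition.}
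{\it Let $J$ be the smallest coset containing a point $z\in\Theta(K)$, or a
component $U$ as in Theorem 4.2, and let $H$ be its underlying subgroup.
Then $H'=H$.}

\runin{Proof.}
In the first case the $D_iz$ lie in
$(LH\cap\ker\phi)\otimes K\subset LH'\otimes K$. So the image of $z$ in $G/H'$
is constant, and $z$ lies in a coset of $H'$. In the second case $U$ is a
connected subset of $J\cap\Theta$, which is a translate of $H\cap\Theta$, so
$U$ lies in a coset of $H'$. In either case $H'=H$ by the minimality of
$J$. \qed

\end{document}
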